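\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\Ac}{\mathring{A}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title[Stability of the Willmore foliation]{A short proof of the stability of the Willmore foliation in asymptotically Schwarzschild manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koerber proved that in an asymptotically Schwarzschild three-manifold the area preserving Willmore flow takes every large, nearly round and nearly centred sphere to a leaf of the foliation of Lamm, Metzger and Schulze. As a consequence, the leaves are strict local maximizers of the Hawking mass for their area. We give a short proof of both results. Instead of computing the motion of the barycentre, we confine it by means of two elementary inequalities for the difference between the ADM mass and the Hawking mass.
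\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be an asymptotically flat three-manifold. While its ADM mass $m$ is read off at infinity, the Hawking mass
$$
m_H(\Sigma)=\frac{|\Sigma|^{1/2}}{(16\pi)^{3/2}}\bigg(16\pi-\int_\Sigma H^2d\mu\bigg)
$$
is meant to measure the mass inside a closed surface $\Sigma$. It does so only if $\Sigma$ is well chosen. One possible choice is a stable sphere of constant mean curvature, see \cite{CY,HY}. Another is to maximize $m_H$ among surfaces of a given area. The critical points of this problem are the \emph{surfaces of Willmore type}, that is, the solutions of
\begin{equation}\label{type}
W+\lambda H=0,\qquad\text{where } W=\Delta H+H\big(|\Ac|^2+\Rc(\nu,\nu)\big)\text{ and }\lambda\in\mathbb R.
\end{equation}
Lamm, Metzger and Schulze \cite{LMS} showed that an end which is sufficiently close to Schwarzschild carries a foliation $\{\Sigma_\lambda\}$ by such surfaces. The associated gradient flow is the area preserving Willmore flow. Jachan \cite{J} proved that it exists for all times and subconverges, provided that the initial energy is not too large and that the surfaces never enter a certain compact set. The difficulty with the last condition is that the Euclidean problem is translation invariant, so that only a weak force keeps a large sphere in place. Koerber \cite{K} overcame this difficulty and obtained the following two results.

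\begin{thm}\label{intro mass}
Let $(M,g)$ be asymptotically Schwarzschild with mass $m>0$ and small decay coefficient. Let $\Sigma$ be a nearly centred immersed sphere that encloses a sufficiently large leaf. Then the leaf $\Sigma_\lambda$ of the same area satisfies $m_H(\Sigma)\le m_H(\Sigma_\lambda)$, and the inequality is strict unless $\Sigma=\Sigma_\lambda$. If $\Sc\ge0$, then also $m_H(\Sigma)\le m$, and equality characterizes the centred spheres of the Schwarzschild manifold.
\end{thm}

\begin{thm}\label{intro flow}
Let $(M,g)$ be as above. Let $\Sigma$ be a nearly centred sphere far out in the end such that $\int_\Sigma|\Ac|^2d\mu$ is small, for instance a small $W^{2,2}$-perturbation of a large leaf. Then the area preserving Willmore flow of $\Sigma$ is defined for all times and converges smoothly to the leaf of area $|\Sigma|$.
\end{thm}

The precise statements, which are those of \cite[Theorem 5.3 and Corollary 5.4]{K}, are Theorem \ref{main} and Corollary \ref{coro} below. Surfaces of Willmore type have since been studied under weaker assumptions in \cite{EK,EKMS}. Zhang \cite{Z} has described the flow by a finite-dimensional effective dynamics, but takes its global existence from \cite{K}. We are not aware of a second proof of Theorem \ref{intro flow}.

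In \cite{K}, the velocity of the barycentre is computed to leading order. Controlling the errors requires $L^2$-estimates for second derivatives of the curvature, $L^\infty$-estimates for $\Ac$ and $H$, two rounds of a-priori estimates along the flow and the Pohozaev identity. We need none of these, and we only use the obvious bound for the speed of the barycentre. Let $R$ be the area radius of $\Sigma$, $\tau$ the distance of its barycentre from the origin relative to its radius, $f$ the normal speed and $\eta$ the decay coefficient. The flow decreases the \emph{deficit}
\begin{equation}\label{deficit}
E=\frac{32\pi}{R}\big(m-m_H(\Sigma)\big)=\int_\Sigma H^2d\mu-16\pi+\frac{32\pi m}{R}.
\end{equation}
With $E_+=\max\{E,0\}$, we show that nearly round and nearly centred spheres satisfy
\begin{align}
\tau^2&\le c\,(R^2E_++\eta+R^{-1}),\label{barrier}\\
E&\le cR^4\int_\Sigma f^2d\mu+cR^{-2}(\tau^2+\eta+R^{-1}).\label{loj}
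\end{align}
The first inequality is an energy barrier. Its height is only of order $R^{-2}$, which may be far below the initial deficit. The second inequality closes this gap. As long as $E$ is large compared to its last term, (\ref{loj}) is a gradient inequality of \L ojasiewicz type, and $\tau$ changes by at most $c\sqrt{E(0)}$. Once this is no longer the case, the flow is below the barrier.

Bounding the length of a trajectory by a gradient inequality is the classical device of \L ojasiewicz, see also \cite{S}. For the Euclidean Willmore flow, a sharper barycentre estimate was obtained by Kuwert and Scheuer \cite{KSch}. Our proof of (\ref{loj}) combines Simons' identity with the Michael--Simon inequality in the manner of \cite{KS,LMS}. The term of order $\tau^2R^{-2}$ behind (\ref{barrier}) was computed for coordinate spheres in \cite{K}, and for the surfaces of a Lyapunov--Schmidt reduction in \cite{EK}. Related expansions based on the estimate of De Lellis and M\"uller appear in \cite{CE,EKMS}. Our point is that this term remains visible on spheres that are round only in the $W^{2,2}$-sense. Like \cite{K}, we take the theorems of Lamm--Metzger--Schulze, Jachan and De Lellis--M\"uller as given. No result proved in \cite{K} is used.

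Section 2 fixes the notation and states these theorems. Section 3 contains the only curvature estimate that we need. In Section 4 we expand the deficit and deduce (\ref{barrier}) and (\ref{loj}). In Section 5 we confine the barycentre and prove the two theorems.

\section{Preliminaries}

Fix $m>0$ and $\sigma>m/2$. Let $g_e$ be the Euclidean metric, $r=|x|$, $\phi=1+\frac m{2r}$ and $g_S=\phi^4g_e$. Then
\begin{equation}\label{ricci}
\Rc_S=mr^{-3}\phi^{-2}(g_e-3\,dr\otimes dr).
\end{equation}
As in \cite{LMS,K}, a smooth complete manifold $(M,g)$ is \emph{asymptotically Schwarzschild} with decay coefficient $\eta$ if the complement of a compact set is identified with $\{r>\sigma\}\subset\mathbb R^3$ and
$$
r^2|g-g_S|+r^3|\overline\nabla-\overline\nabla_S|+r^4|\Rc-\Rc_S|+r^5|\overline\nabla\Rc-\overline\nabla_S\Rc_S|\le\eta,\qquad r^5|\Sc|\le\eta.
$$
We assume that $\eta\le1$. The constants $c$ and those implicit in $O(\cdot)$ depend only on $m$ and $\sigma$.

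Let $\Sigma$ be a smoothly immersed sphere in the end. We write $\nu$ for its normal, which points outwards if $\Sigma$ is embedded. We write $A$ for the shape operator, $\Ac$ for its traceless part, $H$ for its trace and $K_\Sigma$ for the Gauss curvature. The subscripts $e$ and $S$ refer to $g_e$ and $g_S$, a dot is the Euclidean inner product, and $|\cdot|_p$ is the norm of $L^p(\Sigma)$. We put $r_{\min}=\min_\Sigma r$ and define\footnote{In \cite{K} the integral defining $a$ is divided by $|\Sigma|$. This changes $\tau$ by a factor $1+O(r_{\min}^{-1})$ and does not affect the statements.}
$$
4\pi R^2=|\Sigma|,\qquad 4\pi R_e^2=|\Sigma|_e,\qquad a=\frac1{|\Sigma|_e}\int_\Sigma x\,d\mu_e,\qquad \tau=\frac{|a|}{R_e}.
$$
We also abbreviate
$$
\alpha=\Big(\int_\Sigma|\Ac_e|_e^2\,d\mu_e\Big)^{1/2},\qquad \beta=\frac m{R_e},\qquad w=r^{-3}\,x\cdot\nu_e .
$$

The following standard facts hold once $r_{\min}\geq c$; see \cite[Section 1.2]{LMS} and \cite[Lemma 5.2 and Proposition 5.4]{HY}. The three geometries are related by
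\begin{gather}
\nu_S=\phi^{-2}\nu_e,\qquad d\mu_S=\phi^4d\mu_e,\qquad A_S=\phi^{-2}(A_e-m\phi^{-1}w\Id),\label{conf}\\
|\nu-\nu_S|+\Big|\frac{d\mu}{d\mu_S}-1\Big|\le c\eta r^{-2},\qquad |A-A_S|\le c\eta\,(r^{-3}+r^{-2}|A|).\label{pert}
\end{gather}
For every Lipschitz function $v$ we have
\begin{equation}\label{ms}
|v|_2\le c\int_\Sigma(|\nabla v|+|Hv|)\,d\mu,\qquad\text{and moreover}\qquad \int_\Sigma r^{-3}d\mu\le\frac c{r_{\min}}\int_\Sigma H^2d\mu .
\end{equation}
The first of these is the Michael--Simon inequality. Integrating the Gauss equation
\begin{equation}\label{gauss}
2K_\Sigma=\tfrac12H^2-|\Ac|^2-2\Rc(\nu,\nu)+\Sc
\end{equation}
and using the second, we obtain
\begin{equation}\label{gb}
\bigg|\int_\Sigma H^2d\mu-16\pi-2\int_\Sigma|\Ac|^2d\mu\bigg|\le\frac c{r_{\min}}\int_\Sigma H^2d\mu .
\end{equation}
In the Euclidean metric, $\int_\Sigma H_e^2d\mu_e=16\pi+2\alpha^2$.

Under a variation with normal speed $f$, the derivatives of $|\Sigma|$ and $\int_\Sigma H^2d\mu$ are $\int_\Sigma Hf\,d\mu$ and $-2\int_\Sigma Wf\,d\mu$. The \emph{area preserving Willmore flow} is the evolution
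$$
\partial_tx=f\nu,\qquad f=W+\lambda H,
$$
where $\lambda=\lambda(t)$ is determined by $\int_{\Sigma_t}Hf\,d\mu=0$. Along this flow,
\begin{equation}\label{diss}
\partial_tR=0,\qquad \partial_tE=\partial_t\int_{\Sigma_t}H^2d\mu=-2|f|_2^2 .
\end{equation}

We now state the three results on which we rely.

\begin{thm}[{\cite[Theorems 1 and 2, Sections 5 and 7]{LMS}}]\label{lms}
There are positive constants $\eta_1,\lambda_0,r_0,\tau_0,\chi$ such that the following holds if $\eta\le\eta_1$.
\begin{enumerate}
\item[(i)] The complement of a compact set is smoothly foliated by embedded spheres $\Sigma_\lambda$, $0<\lambda<\lambda_0$, that have $H>0$ and solve $(\ref{type})$ with parameter $\lambda$. As $\lambda\to0$, the quantities $r_{\min}^{-1}$, $\tau$ and $|\Ac|_2$ of $\Sigma_\lambda$ tend to zero, uniformly in $g$.
\item[(ii)] An embedded sphere with $H>0$, $r_{\min}>r_0$, $\tau<\tau_0$ and $R_e\le\chi r_{\min}^2$ that solves $(\ref{type})$ with some $\lambda>0$ is a leaf.
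\end{enumerate}
\end{thm}

From now on we assume that $\eta\le\eta_1$. Since $H>0$, the area of the leaves increases strictly towards infinity. In particular, a leaf is determined by its area. We quote Jachan's theorem in the form in which it is recalled in \cite[Section 2 and Appendix A]{K}.

\begin{thm}[{\cite[Theorems 1.6 and 1.7]{J}}]\label{jachan}
For every $\rho>0$ there is a radius $r_1$ with the following property. Let $\Sigma$ be an immersed sphere homologous to a coordinate sphere, with $\frac14\int_\Sigma H^2d\mu\le8\pi-\rho$. The flow starting at $\Sigma$ has a smooth solution on a maximal interval $[0,T)$. If $r_{\min}(\Sigma_t)\ge r_1$ for all $t<T$, then $T=\infty$ and the flow subconverges: every sequence $t_j\to\infty$ has a subsequence along which $\Sigma_{t_j}$ converges smoothly, up to reparametrization, to a surface of Willmore type.
\end{thm}

\begin{thm}[{\cite{DM1,DM2}, see also \cite[Section 1.3]{LMS}}]\label{dm}
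Let $\Sigma\subset\mathbb R^3$ be an embedded sphere with $R_e=1$ and $\alpha\le1$. There is a conformal parametrization $\psi:S^2\to\Sigma$, with conformal factor $h$, such that
$$
|A_e-\Id|_{L^2(\Sigma)}+|\psi-a-\operatorname{id}|_{L^\infty(S^2)}+|h-1|_{L^\infty(S^2)}+|\nu_e\circ\psi-\operatorname{id}|_{L^2(S^2)}\le c\alpha .
$$
\end{thm}

We call an immersed sphere \emph{admissible} if
\begin{equation}\label{adm}
\int_\Sigma H^2d\mu\le16\pi+\theta^2,\qquad\tau\le\theta,\qquad r_{\min}\ge\theta^{-2}.
\end{equation}
Here $\theta\in(0,1)$ is a small constant depending only on $m$ and $\sigma$. We will decrease it finitely many times, and the constants $c$ do not depend on it.

It is convenient to replace $x$ by $x/R_e$ and $g$ by $R_e^{-2}g$. We then say that $\Sigma$ is \emph{normalized}. This rescaling turns $R_e$ into $1$, the mass into $\beta$ and the decay coefficient into $\eta R_e^{-2}=O(\eta\beta^2)$. It preserves $\alpha$, $\beta$, $\tau$ and $E$, as well as the formulas (\ref{ricci})--(\ref{gb}). The constants $c$ continue to refer to the original mass.

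\begin{lem}\label{shape}
An admissible sphere is embedded, encloses the origin and satisfies
$$
\alpha+\beta\le c\theta,\qquad |A|_2+|A_e|_2\le c,\qquad \tfrac12R_e\le r\le2R_e,\qquad \tfrac12R_e\le R\le 2R_e .
$$
If it is normalized and $\ell=a\cdot\nu_e$, then
\begin{gather}
|A_e-\Id|_2\le c\alpha,\qquad |r-1|_2+|w-1|_2+|\partial_r-\nu_e|_2\le c(\alpha+\tau),\label{zero}\\
|r^{-1}-1+\ell|_2+|w-1+2\ell|_2\le c(\alpha+\tau^2),\label{one}\\
\int_\Sigma w\,d\mu_e=4\pi,\qquad\int_\Sigma r^{-1}d\mu_e=4\pi+O(\alpha),\qquad\int_\Sigma\ell^2d\mu_e=\frac{4\pi}3\tau^2+O(\alpha).\label{means}
\end{gather}
\end{lem}

\begin{proof}
By (\ref{gb}) and (\ref{ms}) we have $|A|_2\le c$ and $|r^{-2}|_2\le c\,r_{\min}^{-1}$. Thus (\ref{conf}) and (\ref{pert}) give
$$
16\pi+2\alpha^2=\int_\Sigma H_e^2d\mu_e\le\int_\Sigma H^2d\mu+c\,r_{\min}^{-1}\le16\pi+c\theta^2 .
$$
Hence $\alpha\le c\theta$, and $\Sigma$ is embedded by the inequality of Li and Yau \cite{LY}. Theorem \ref{dm} yields $|r/R_e-1|\le\tau+c\alpha$. The bounds for $r$, $R$ and $\beta$ follow.

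Now normalize and write $x=a+\nu_e+z$ on $\Sigma$. By Theorem \ref{dm}, the remainder $z$ is bounded and $|z|_2\le c\alpha$. We have
$$
r^2=1+2\ell+O(\tau^2+|z|),\qquad x\cdot\nu_e=1+\ell+O(|z|),\qquad \partial_r-\nu_e=(r^{-1}-1)x+a+z .
$$
Since $|\ell|\le\tau$ and $\frac12\le r\le2$, Taylor's theorem gives (\ref{one}) and (\ref{zero}). The integral of $w$ is $4\pi$ if $\Sigma$ encloses the origin and zero otherwise, and (\ref{zero}) excludes the second case. After pulling back by $\psi$, the other two integrals differ by $O(\alpha)$ from $\int_{S^2}|a+y|^{-1}dy=4\pi$ and $\int_{S^2}(a\cdot y)^2dy=\frac{4\pi}3\tau^2$, respectively.
\end{proof}

On an admissible sphere the three metrics are uniformly equivalent, so in upper bounds it does not matter which of them defines $|\cdot|_p$.

\section{An integral curvature estimate}

In this section we show that $W+\lambda H$ controls the distance of $\Sigma$ from being round. The Lagrange parameter plays no role, because we test the equation with a function that is orthogonal to $H$.

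Let $\Sigma$ be admissible and normalized, and put $\zeta=\beta(\tau+\beta)$. By (\ref{conf}),
$$
A_S-(1-2\beta)\Id=\phi^{-2}(A_e-\Id)+\big(\beta(1-r^{-1})+\beta(1-w)+O(\beta^2)\big)\Id .
$$
Together with (\ref{pert}) and (\ref{zero}), this gives $|A-(1-2\beta)\Id|_2\le c(\alpha+\zeta)$. In particular, $\int_\Sigma H\,d\mu\ge c^{-1}$. We may therefore define
$$
\bar H=\frac{\int_\Sigma H^2d\mu}{\int_\Sigma H\,d\mu},\qquad B=A-\tfrac12\bar H\Id,\qquad Z=\Rc(\nu,\cdot)+2\beta\,g(\nu,\cdot).
$$
With $k=2-4\beta$ we have
$$
|\bar H-k|=\frac{|\int_\Sigma H(H-k)\,d\mu|}{\int_\Sigma H\,d\mu}\le c(\alpha+\zeta),
$$
so that $|B|_2\le c(\alpha+\zeta)$. The conformal invariance of $\alpha$ and (\ref{pert}) imply $\alpha\le c(|\Ac|_2+\beta^2)$. Finally, (\ref{ricci}) and (\ref{zero}) give $|Z|_2\le c\beta(\alpha+\tau+\beta)$. In summary,
\begin{equation}\label{basic}
|\bar H-2|+|B|_2\le c\theta,\qquad \alpha+|B|_2\le c(|\Ac|_2+\zeta),\qquad |Z|_2\le c(\theta|\Ac|_2+\zeta).
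\end{equation}

\begin{lem}\label{grad}
Let $\Sigma$ be admissible and normalized, let $\lambda\in\mathbb R$ and let $f=W+\lambda H$. Then
$$
\alpha+|\nabla B|_2+|B|_4+|Z|_2\le c\,(|f|_2+\zeta).
$$
\end{lem}

\begin{proof}
Let $N=|B|_2+|\nabla B|_2$ and $u=H-\bar H=\operatorname{tr}B$. We apply the Michael--Simon inequality to $|B|^2$ and use $|H|\le c(1+|B|)$. This gives $|B|_4^2\le c|B|_2(N+|B|_4^2)$. The last term can be absorbed, so
\begin{equation}\label{l4}
|B|_4^2\le c|B|_2N\le c\theta N .
\end{equation}
In particular, $|Hu|_2\le c(|B|_2+|B|_4^2)\le cN$.

By the choice of $\bar H$ we have $\int_\Sigma Hu\,d\mu=0$. When we multiply the definition of $f$ by $u$ and integrate, we may thus replace $\lambda$ by $2\beta$. Using (\ref{basic}) and (\ref{l4}), we find
\begin{equation}\label{gradH}
|\nabla H|_2^2=\int_\Sigma\Big(Hu\big(|\Ac|^2+Z(\nu)\big)-uf\Big)d\mu\le cN\big(|f|_2+\zeta+\theta N\big).
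\end{equation}

Next, every traceless symmetric two-tensor $P$ on a closed surface satisfies
$$
\int_\Sigma\big(|\nabla P|^2+2K_\Sigma|P|^2\big)d\mu=2\int_\Sigma|\dv P|^2d\mu .
$$
Indeed, in two dimensions $|\nabla P|^2-\nabla_kP_{ij}\nabla_iP_{kj}=|\dv P|^2$. Integrating by parts and commuting derivatives turns the integral of $\nabla_kP_{ij}\nabla_iP_{kj}$ into that of $|\dv P|^2-2K_\Sigma|P|^2$. We take $P=\Ac$. By the Codazzi equation, $\dv\Ac=\frac12\nabla H+Z|_{T\Sigma}$. By (\ref{gauss}) and (\ref{basic}), $2K_\Sigma\ge1-c|B|^2$. Consequently,
\begin{equation}\label{simons}
|\nabla\Ac|_2^2+|\Ac|_2^2\le|\nabla H|_2^2+4|Z|_2^2+c|B|_4^4\le|\nabla H|_2^2+c\,(\zeta^2+\theta^2N^2).
\end{equation}
Since $|\nabla B|^2=|\nabla\Ac|^2+\frac12|\nabla H|^2$, we conclude from (\ref{basic}), (\ref{gradH}) and (\ref{simons}) that
$$
N^2\le cN(|f|_2+\zeta)+c\zeta^2+c\theta N^2 .
$$
For small $\theta$ this means that $N\le c(|f|_2+\zeta)$. The claim follows from (\ref{basic}) and (\ref{l4}).
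\end{proof}

The same estimate identifies the stationary points of the flow.

\begin{lem}\label{leaf}
Every admissible sphere of Willmore type is a leaf.
\end{lem}

\begin{proof}
Normalize $\Sigma$ and write (\ref{type}) as
$$
\Delta H+VH=0,\qquad V=|\Ac|^2+Z(\nu)+\lambda-2\beta .
$$
Lemma \ref{grad} with $f=0$ gives $|B|_4+|Z|_2\le c\zeta$. Since $\int_\Sigma VH\,d\mu=0$ and $\int_\Sigma H\,d\mu\ge c^{-1}$, it follows that $|\lambda-2\beta|\le c\zeta\le c\theta\beta$. Hence $\lambda>0$ and $|V|_2\le c\zeta$.

Let $v=\max\{-H,0\}$. Then $v\le|H-\bar H|$, so $|v|_2\le c\zeta$. Testing the equation with $v$ yields $|\nabla v|_2^2=\int_\Sigma Vv^2d\mu\le c\zeta|v|_4^2$. We apply the Michael--Simon inequality to $v^2$ and use $|v|_2\le c|v|_4$ to obtain
$$
|v|_4^2\le c|v|_2|\nabla v|_2+c|v|_2|v|_4^2\le c\,(\zeta^{1/2}+\zeta)\,|v|_4^2 .
$$
Thus $v=0$ for small $\theta$, and $H>0$ by the strong maximum principle. In the original scale $R_e\le2r_{\min}$, so Theorem \ref{lms}(ii) applies if $\theta$ is small.
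\end{proof}

\section{A-priori estimates for the deficit}

We now expand $E$. The one delicate term is the one that is linear in the mass. A crude estimate would leave an error of size $\alpha\beta\tau$, which is comparable to the main terms. It is absent because area and volume are translation invariant.

\begin{prop}\label{expansion}
Every admissible sphere satisfies
$$
\big|E-2\alpha^2-32\pi\beta^2\tau^2\big|\le c\theta\,(\alpha^2+\beta^2\tau^2)+c\,(\eta+\beta)\beta^2 .
$$
\end{prop}

\begin{proof}
Normalize $\Sigma$. Integrals without a measure are taken over $\Sigma$ with respect to $d\mu_e$. By (\ref{conf}) and (\ref{pert}),
$$
\int_\Sigma H^2d\mu=\int(H_e-2\beta\phi^{-1}w)^2+O(\eta\beta^2).
$$
Since $\phi^{-1}=1-\frac\beta{2r}+O(\beta^2)$ and $|H_e-2|_2\le c\alpha$, this becomes
\begin{equation}\label{e1}
\int_\Sigma H^2d\mu=16\pi+2\alpha^2-4\beta\int H_ew+4\beta^2\int(w^2+wr^{-1})+O\big((\alpha+\beta+\eta)\beta^2\big).
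\end{equation}

To compute the first integral on the right, we note that $\int\ell=\int H_e\ell=0$ by the divergence theorem, and that
$$
4\int(H_e-2)=2\alpha^2-\int(H_e-2)^2=O(\alpha^2).
$$
Hence, by (\ref{one}) and (\ref{means}),
\begin{equation}\label{e2}
\int H_ew=2\int w+\int(H_e-2)+\int(H_e-2)(w-1+2\ell)=8\pi+O(\alpha^2+\alpha\tau^2).
\end{equation}
For the second integral we write
$$
w^2+wr^{-1}=(3w+r^{-1}-2)+(w-1)(w+r^{-1}-2).
$$
By (\ref{one}), the two factors of the last product are $-2\ell$ and $-3\ell$ up to errors of size $O(\alpha+\tau^2)$ in $L^2$. Thus (\ref{means}) gives
\begin{equation}\label{e3}
\int(w^2+wr^{-1})=8\pi+6\int\ell^2+O(\alpha+\tau^3)=8\pi(1+\tau^2)+O(\alpha+\tau^3).
\end{equation}
Finally, $4\pi R^2=\int(1+2\beta r^{-1})+O(\beta^2)=4\pi(1+2\beta)+O(\alpha\beta+\beta^2)$, so that
\begin{equation}\label{e4}
\frac{32\pi\beta}R=32\pi\beta-32\pi\beta^2+O(\alpha\beta^2+\beta^3).
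\end{equation}
Inserting (\ref{e1})--(\ref{e4}) into (\ref{deficit}), where the mass is now $\beta$, we arrive at
$$
E=2\alpha^2+32\pi\beta^2\tau^2+O\big(\beta\alpha^2+\alpha\beta\tau^2+\alpha\beta^2+\beta^2\tau^3+(\eta+\beta)\beta^2\big).
$$
The claim follows since $\alpha\beta\tau^2\le\tau(\alpha^2+\beta^2\tau^2)$, $\alpha\beta^2\le\beta\alpha^2+\beta^3$ and $\beta+\tau\le c\theta$.
\end{proof}

\begin{coro}\label{ineqs}
Every admissible sphere satisfies $(\ref{barrier})$ and $(\ref{loj})$, where $f=W+\lambda H$ and $\lambda\in\mathbb R$ is arbitrary. If it is of Willmore type, then $|m_H(\Sigma)-m|\le cR^{-1}$.
\end{coro}

\begin{proof}
For small $\theta$, Proposition \ref{expansion} gives
$$
\beta^2\tau^2-c(\eta+\beta)\beta^2\le E\le c\alpha^2+c(\tau^2+\eta+\beta)\beta^2 .
$$
As $\beta$ is comparable to $R^{-1}$, the lower bound implies (\ref{barrier}). In the original scale, Lemma \ref{grad} states that $\alpha\le cR_e^2|f|_2+c\beta(\tau+\beta)$, so the upper bound implies (\ref{loj}). If $f=0$, the two bounds give $|E|\le cR^{-2}$.
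\end{proof}

\section{The evolution of the barycentre}

We fix $\theta$ such that all previous results hold. The following crude bound is all that we need to know about the motion of the barycentre.

\begin{lem}\label{speed}
As long as the flow is admissible, $\tau$ is locally Lipschitz in time and satisfies $|\partial_t\tau|\le cR^{-2}|f|_2$ almost everywhere.
\end{lem}

\begin{proof}
The Euclidean normal speed $\hat f=f\,\nu\cdot\nu_e$ satisfies $|\hat f|\le2|f|$, and
$$
8\pi R_e\,\partial_tR_e=\int_{\Sigma_t}H_e\hat f\,d\mu_e,\qquad 4\pi R_e^2\,\partial_ta=\int_{\Sigma_t}\big(\nu_e+H_e(x-a)\big)\hat f\,d\mu_e .
$$
By Lemma \ref{shape} and H\"older's inequality, $|\partial_tR_e|+|\partial_ta|\le cR^{-1}|f|_2$. The claim follows since $\tau=|a|/R_e\le1$.
\end{proof}

\begin{thm}\label{main}
There are positive constants $\eta_0,\epsilon,\delta,R_0$, depending only on $m$ and $\sigma$, with the following property. Let $(M,g)$ be asymptotically Schwarzschild with mass $m>0$ and decay coefficient $\eta\le\eta_0$. Let $\Sigma$ be an immersed sphere with
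$$
r_{\min}\ge R_0,\qquad\tau\le\delta,\qquad\int_\Sigma|\Ac|^2d\mu\le\epsilon .
$$
Then the area preserving Willmore flow with initial surface $\Sigma$ is defined for all $t\ge0$. As $t\to\infty$, the surfaces $\Sigma_t$ converge smoothly to the leaf of area $|\Sigma|$.
\end{thm}

\begin{proof}
Let $\epsilon$ be small, and put $\eta_0=\min\{\epsilon,\eta_1\}$, $\delta=\sqrt\epsilon$ and $R_0=\epsilon^{-1}$. By (\ref{gb}) we have $\int_\Sigma H^2d\mu\le16\pi+c\epsilon$, so $\Sigma$ satisfies (\ref{adm}) with strict inequalities. By Lemma \ref{shape}, $\Sigma$ is homologous to a coordinate sphere and $R\ge r_{\min}/4$. Hence
$$
\eta+R^{-1}\le5\epsilon,\qquad E(0)\le c\epsilon .
$$
Let $[0,T)$ be the maximal interval of existence, and let $T^*\le T$ be maximal such that $\Sigma_t$ is admissible for all $t<T^*$. We claim that
\begin{equation}\label{confine}
\int_{\Sigma_t}H^2d\mu\le16\pi+c\epsilon,\qquad r_{\min}\ge\frac1{16\epsilon},\qquad\tau^2\le c\epsilon\qquad\text{on }[0,T^*).
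\end{equation}
The first two bounds follow from (\ref{diss}) and $r_{\min}\ge R/4$.

To prove the third, we use (\ref{loj}) to fix a constant $c_1$ such that
$$
E\le c_1R^4|f|_2^2+c_1R^{-2}(\tau^2+\epsilon)\qquad\text{on }[0,T^*).
$$
Let $t_1$ be the first time in $[0,T^*)$ at which $E\le2c_1R^{-2}(\tau^2+\epsilon)$. If there is no such time, let $t_1=T^*$. On $[0,t_1)$ we have $0<E\le2c_1R^4|f|_2^2$. By (\ref{diss}) and Lemma \ref{speed},
$$
-\partial_t\sqrt E=\frac{|f|_2^2}{\sqrt E}\ge\frac{|f|_2}{\sqrt{2c_1}\,R^2}\ge c^{-1}|\partial_t\tau| .
$$
Therefore $\tau(t)\le\tau(0)+c\sqrt{E_+(0)}\le c\sqrt\epsilon$ for all $t<T^*$ with $t\le t_1$. If $t_1\le t<T^*$, then the monotonicity of $E$ gives
$$
R^2E(t)\le R^2E(t_1)\le2c_1\big(\tau(t_1)^2+\epsilon\big)\le c\epsilon ,
$$
and (\ref{barrier}) yields $\tau(t)^2\le c\epsilon$. This proves (\ref{confine}).

If $\epsilon$ is small compared to $\theta^2$, then (\ref{confine}) improves each of the inequalities in (\ref{adm}), and so $T^*=T$. After decreasing $\epsilon$ once more, Theorem \ref{jachan} applies with $\rho=\pi$. Hence $T=\infty$ and the flow subconverges. Every limit is an admissible sphere of Willmore type with area $|\Sigma|$, and thus a leaf by Lemma \ref{leaf}. There is only one leaf of this area, so the whole flow converges to it.
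\end{proof}

We say that $\Sigma$ \emph{encloses} $\Sigma_\Lambda$ if it lies in the union of the leaves $\Sigma_\lambda$ with $\lambda\le\Lambda$ and meets every path from $\Sigma_\Lambda$ to infinity.

\begin{coro}\label{coro}
Let $(M,g)$ and $\delta$ be as in Theorem \ref{main}. There is a constant $\Lambda\in(0,\lambda_0)$, depending only on $m$ and $\sigma$, such that the following holds for every immersed sphere $\Sigma$ that encloses $\Sigma_\Lambda$ and has $\tau\le\delta$.
\begin{enumerate}
\item[(i)] There is exactly one $\lambda\le\Lambda$ with $|\Sigma_\lambda|=|\Sigma|$. We have $m_H(\Sigma)\le m_H(\Sigma_\lambda)$, and the inequality is strict unless $\Sigma=\Sigma_\lambda$.
\item[(ii)] If $\Sc\ge0$, then $m_H(\Sigma)\le m$. Equality holds exactly if $\Sigma=\Sigma_\lambda$ and the exterior of $\Sigma_\lambda$ is isometric to the exterior of a centred sphere in the Schwarzschild manifold of mass $m$.
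\end{enumerate}
\end{coro}

\begin{proof}
(i) For small $\Lambda$, the leaves with $\lambda\le\Lambda$ are admissible by Theorem \ref{lms}(i) and (\ref{gb}). By Corollary \ref{ineqs}, we may assume that their Hawking mass is positive, and it tends to $m$ as $\lambda\to0$. The projection onto $\Sigma_\Lambda$ along the normal trajectories of the foliation does not increase area, because the leaves are mean convex. It maps $\Sigma$ onto $\Sigma_\Lambda$. Hence $|\Sigma|\ge|\Sigma_\Lambda|$, and $\lambda$ exists and is unique.

If $m_H(\Sigma)\le0$, there is nothing left to prove. Otherwise $\int_\Sigma H^2d\mu<16\pi$, and (\ref{gb}) gives $|\Ac|_2^2\le c\,r_{\min}^{-1}$. For small $\Lambda$, Theorem \ref{main} therefore shows that $\Sigma$ flows to $\Sigma_\lambda$. By (\ref{diss}), the Hawking mass increases along the way unless the flow is stationary, in which case $\Sigma=\Sigma_\lambda$.

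(ii) We use the monotonicity of the Hawking mass along the foliation, which is due to \cite{LMS}. Parametrize the leaves by their area radius $R$, and let $\varphi>0$ be the normal speed. Then $\int H\varphi\,d\mu=8\pi R$, so (\ref{type}) gives $\partial_R\int H^2d\mu=16\pi\lambda R$. Dividing (\ref{type}) by $H$ and integrating, we also find
$$
4\pi\lambda R^2=-\int\big(|\nabla\log H|^2+|\Ac|^2+\Rc(\nu,\nu)\big)d\mu .
$$
Together with (\ref{gauss}) and the Gauss--Bonnet theorem, this yields
$$
32\pi\,\partial_Rm_H=16\pi-\int H^2d\mu-16\pi\lambda R^2=\int\big(4|\nabla\log H|^2+2|\Ac|^2+2\Sc\big)d\mu\ge0 .
$$
Since $m_H$ tends to $m$ along the foliation, $m_H(\Sigma)\le m_H(\Sigma_\lambda)\le m$.

For the case of equality we adapt the rigidity argument of \cite{HI} to the foliation. If $m_H(\Sigma)=m$, then $\Sigma$ is a leaf. On it and on every larger leaf we have $m_H=m$, $\Ac=0$ and $\Sc=0$, and $H$ is constant. Thus $H=2R^{-1}(1-2m/R)^{1/2}$, and $\Rc(\nu,\nu)=-\lambda$ by (\ref{type}). By (\ref{gauss}), these leaves are round spheres with $2R^{-2}=\frac12H^2+2\lambda$. The function
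$$
\partial_RH=-\Delta\varphi-\big(|A|^2+\Rc(\nu,\nu)\big)\varphi=-\Delta\varphi-(2R^{-2}-3\lambda)\varphi
$$
is constant on each of them. As $2R^{-2}-3\lambda$ is smaller than the first non-zero eigenvalue $2R^{-2}$ of $-\Delta$, the speed $\varphi$ is constant as well. Hence $\varphi=2/(RH)=(1-2m/R)^{-1/2}$. Along the normal trajectories, the induced metric $\gamma$ then evolves by $\partial_R\gamma=\varphi H\gamma=2\gamma/R$. It follows that
$$
g=\Big(1-\frac{2m}R\Big)^{-1}dR^2+R^2g_{S^2}
$$
outside $\Sigma$, which is the Schwarzschild metric of mass $m$. Conversely, the centred spheres of this metric have Hawking mass $m$.
\end{proof}

\end{document}
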